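\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumerate}
\usepackage{lmodern}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{conj}{Conjecture}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Irrp}{\operatorname{Irr}_{p'}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qab}{\mathbb{Q}^{\rm ab}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
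\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Sn}{{\sf S}_n}
\newcommand{\norm}[2]{\mathbf{N}_{#1}(#2)}
\newcommand{\cent}[2]{\mathbf{C}_{#1}(#2)}
\newcommand{\zent}[1]{\mathbf{Z}(#1)}
\newcommand{\nor}{\trianglelefteq}

\begin{document}

\title[The Galois--McKay reduction]{A Short Proof of the Reduction Theorem for the Galois--McKay Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Navarro, Sp\"ath and Vallejo that reduces the Galois--McKay conjecture to simple groups. One Galois-invariant bimodule replaces the calculus of $\cH$-triples, and an argument with the Jordan blocks of a single nilpotent matrix handles the Glauberman correspondence. The theorems of Ladisch and Turull are not needed, and neither is the theory of endo-permutation modules.
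\end{abstract}

\maketitle

\section*{Introduction}

Let $p$ be a prime, and write $\Irrp(G)$ for the set of irreducible complex characters of a finite group $G$ whose degree is prime to $p$. The McKay conjecture asserts that $|\Irrp(G)|=|\Irrp(\norm GP)|$ for $P\in\Syl_p(G)$. It was reduced to simple groups by Isaacs, Malle and Navarro \cite{IMN}, and its proof was completed by Cabanes and Sp\"ath \cite{CS}.

\medskip

In \cite{Nav04}, Navarro proposed a refinement involving character values. Denote by $\cH$ the group of those automorphisms of $\Qab$ that act on the roots of unity of $p'$-order as an integral power of the map $\zeta\mapsto\zeta^p$.

\begin{conj}[The Galois--McKay conjecture]
If $G$ is a finite group and $P\in\Syl_p(G)$, then $\Irrp(G)$ and $\Irrp(\norm GP)$ are isomorphic $\cH$-sets.
\end{conj}

This is a theorem of Turull \cite{Tu13} for $p$-solvable groups, and of Ruhstorfer and Schaeffer Fry \cite{RS} for $p=2$. The latter result relies on the following theorem of Navarro, Sp\"ath and Vallejo \cite[Theorem~A]{NSV}, which we reprove here. The condition in its statement is recalled in Definition~\ref{inductive}. It concerns only non-abelian simple groups of order divisible by $p$.

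\begin{thmA}
Let $G$ be a finite group and $p$ a prime. Assume that the inductive Galois--McKay condition for $p$ holds for the simple groups involved in $G$. Then $G$ satisfies the Galois--McKay conjecture for $p$.
\end{thmA}

The proof in \cite{NSV} has three main components. The first is a theory of ordered $\cH$-triples, with theorems on wreath products, central products and change of ambient group. The second is a theorem of Ladisch \cite{La16}, which simplifies a character triple while keeping the Galois action. The third is Turull's deep work on characters above Glauberman correspondents (see \cite{Tu08} and \cite[Theorem~4.2]{NSV}). Chen \cite{Ch1} has recently reduced the blockwise conjecture to a blockwise inductive condition. His proof uses block relations between $\cH$-triples, together with a correspondence \cite{Ch2} that rests on Fu's theorem on Dade algebras \cite{Fu}.

We use none of these results. In place of $\cH$-triples we work with one module whose character is fixed by $\cH$, which we call a \emph{link}. Wreath products then amount to tensor powers, and no ambient group has to be changed. We carry group automorphisms through the induction, so that ordinary Clifford theory can take the place of Ladisch's theorem. The main point is the Glauberman case. There we show that a generic element of a group algebra acts on the relevant multiplicity space with exactly one Jordan block of size less than $p$. This block determines a canonical line, and the line splits the extension that has to be split.

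From \cite{NSV} we take only the definition of the inductive condition. The other facts we quote are in textbooks: Clifford theory, the Glauberman correspondence, the $p$-adic representations of $p'$-groups, and basic properties of covering groups. In particular, the $p$-solvable case of the conjecture is proved along the way.

\medskip

Several of the ideas have earlier sources. The outline of the induction is that of \cite{IMN} and \cite{NSV}, and automorphisms are carried through such inductions by Rossi \cite{Ro} and Chen \cite{Ch1}. Lemma~\ref{clifford} is close to Chen's semilinear centralization. Extending a bimodule to a diagonal subgroup, and then to a wreath product, is a technique of Marcus \cite{Ma}. Marcus and Minu\c{t}\u{a} \cite{MM1,MM2} related it to character triples. The splitting in Section~\ref{glauberman} is a case of a theorem of Dade \cite{Da} and Puig \cite{Pu}, in a semilinear form due to Fu \cite{Fu}. Passing to the multiplicity space, and lifting from characteristic $p$ by means of determinants, are as in \cite{La11} and \cite{Ch2}. Generic Jordan types come from \cite{Wh} and \cite{FPS}. Lemma~\ref{jordan} is a simple case of results in \cite{FPS}, and the single-block phenomenon is known for endotrivial modules \cite{CFP}. What appears to be new is the use of this block to prove the splitting. Maltempo and Vallejo \cite{MV} avoid endo-permutation modules in another way, for coprime group automorphisms of $p$-solvable groups.

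\medskip

Links are introduced in Section~\ref{links}. We obtain them from the Glauberman correspondence in Section~\ref{glauberman}, and from the inductive condition in Section~\ref{condition}. Section~\ref{reduction} contains the induction.

\section{Links}\label{links}

Modules are finite-dimensional over $\Qbar$ unless another ring is named, and all actions are on the left. The group $\Aut(G)\times\cH$ acts on the characters of $G$ by
$$(\alpha,\sigma)\chi=\sigma\circ\chi\circ\alpha^{-1}.$$
Subscripts denote stabilizers. We write $c_g$ for the automorphism $x\mapsto gxg^{-1}$ of a group $N$ normalized by $g$. If $N\nor G$ and $\Theta\subseteq\Irr(N)$, then $\Irr(G|\Theta)$ is the set of irreducible characters of $G$ lying over some member of $\Theta$.

Throughout this section, $M\le N$ are finite groups, and $\Gamma$ is a subgroup of $\Aut(N)$ that stabilizes $M$ and contains $c_m$ for every $m\in M$. We put
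$$D=(N\times M)\rtimes\Gamma,\qquad D_\theta=(N\times M)\rtimes\Gamma_\theta\quad(\theta\in\Irr(N)).$$

\begin{defi}\label{link}
Let $\Theta\subseteq\Irr(N)$ and $\Theta'\subseteq\Irr(M)$. A {\bf $\Gamma$-link} between $\Theta$ and $\Theta'$ is a $D$-module $W$, with character $\omega$, such that the following hold.
\begin{enumerate}[(i)]
\item $\omega_{N\times M}=\sum_{\theta\in\Theta}\theta\times\overline{\theta'}$ for some bijection $\theta\mapsto\theta'$ from $\Theta$ to $\Theta'$.
\item For every $m\in M$, the elements $(m,m)$ and $c_m$ of $D$ act in the same way on $W$.
\item $\omega$ is fixed by $\cH$.
\end{enumerate}
\end{defi}

Since $\omega_{N\times M}$ is fixed by $\Gamma\times\cH$, the sets $\Theta$ and $\Theta'$ are stable under this group, and the bijection is equivariant. We regard $W$ as a bimodule by setting $nwm=(n,m^{-1})w$. Then (ii) says that $c_mw=mwm^{-1}$.

A link can be built one character at a time.

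\begin{lem}\label{glue}
Let $\theta\mapsto\theta'$ be a $\Gamma\times\cH$-equivariant bijection between stable subsets $\Theta\subseteq\Irr(N)$ and $\Theta'\subseteq\Irr(M)$. Suppose that each $\theta\times\overline{\theta'}$ extends to a character $\omega_\theta$ of $D_\theta$ which is fixed by $(\Gamma\times\cH)_\theta$ and is afforded by a module satisfying {\rm (ii)}. Then there is a $\Gamma$-link between $\Theta$ and $\Theta'$.
\end{lem}

\begin{proof}
The induced character $(\omega_\theta)^D$ restricts to $N\times M$ as the sum of the $\Gamma$-orbit of $\theta\times\overline{\theta'}$. If $\sigma\in\cH$ stabilizes this orbit, then some $(\gamma,\sigma)$ fixes $\theta$, hence $\omega_\theta$, and so $\sigma$ fixes $(\omega_\theta)^D$. Therefore the sum of the distinct $\cH$-conjugates of $(\omega_\theta)^D$ restricts to the sum of the $\Gamma\times\cH$-orbit of $\theta\times\overline{\theta'}$. Adding these sums over the orbits in $\Theta$ gives a character satisfying (i) and (iii).

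The elements $(m,m)^{-1}c_m$ lie in the kernel of $\omega_\theta$ and are permuted by $\Gamma$. Hence they lie in the kernel of $(\omega_\theta)^D$ and of its Galois conjugates. This gives (ii).
\end{proof}

A link yields a character correspondence in every overgroup that induces suitable automorphisms on $N$.

\begin{thm}\label{transfer}
Let $W$ be a $\Gamma$-link between $\Theta$ and $\Theta'$. Suppose that $N\nor G$ and $\zent G\le H\le G$, with $G=NH$, $N\cap H=M$, and $c_h\in\Gamma$ for all $h\in H$. Then there is a bijection $\psi\mapsto\chi$ from $\Irr(H|\Theta')$ to $\Irr(G|\Theta)$ with the following properties.
\begin{enumerate}[{\rm (a)}]
\item If $\psi$ lies over $\theta'$, then $\chi(1)/\theta(1)=\psi(1)/\theta'(1)$.
\item $\chi$ and $\psi$ lie over the same character of $\zent G$.
\item The bijection commutes with $\cH$, and with every automorphism of $G$ that stabilizes $N$ and $H$ and whose restriction to $N$ lies in $\Gamma$.
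\end{enumerate}
\end{thm}

\begin{proof}
If $Y$ is an $H$-module, then $N\rtimes H$ acts on $W\otimes_MY$ by
$$(nh)(w\otimes y)=n(c_hw)\otimes hy.$$
For $m\in M$ we have $c_mw\otimes my=mw\otimes y$ by (ii). So the two copies of $M$ act alike, and $W\otimes_MY$ is a $G$-module. Conversely, if $E$ is a $G$-module, then $H$ acts on $\Hom_N(W,E)$ by $(hf)(w)=hf(c_h^{-1}w)$. By (ii) again, $(mf)(w)=f(wm)$ for $m\in M$. The natural maps
$$Y\to\Hom_N(W,W\otimes_MY)\qquad\text{and}\qquad W\otimes_M\Hom_N(W,E)\to E$$
commute with $H$ and $G$ respectively.

By (i), the functor $W\otimes_M-$ sends the $M$-module affording $\theta'$ to the $N$-module affording $\theta$, and $\Hom_N(W,-)$ sends it back. Hence the two natural maps are isomorphisms whenever the constituents of $Y_M$ lie in $\Theta'$ and those of $E_N$ lie in $\Theta$. We obtain an equivalence between these two categories of modules, and so a bijection between their simple objects. Part (a) follows from Clifford's theorem, because $\theta\mapsto\theta'$ commutes with $H$. Part (b) holds because $c_z=1$ for $z\in\zent G$.

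Finally, $W\otimes_MY$ is the space of coinvariants of $M$ on $W\otimes Y$, where $m$ acts as $(1,m)\otimes m$. Therefore
$$\chi(nh)=\frac1{|M|}\sum_{m\in M}\omega\big((n,m)c_h\big)\,\psi(mh)\qquad(n\in N,\ h\in H).$$
Part (c) follows, since $\omega$ is fixed by $\cH$ and by conjugation with $\Gamma$.
\end{proof}

\section{Links from the Glauberman correspondence}\label{glauberman}

We begin with some linear algebra. Let $k$ be a finite field of characteristic $p$, and let $Q$ be an elementary abelian $p$-group. Let $\cR=k[x_g\mid g\in Q]$ be a polynomial ring, with field of fractions $\cK$. For a $kQ$-module $E$, consider the operator
$$\xi_E=\sum_{g\in Q}x_g\,(g-1)$$
on $\cK\otimes_kE$. Its $p$th power is zero. Let $\nu(E)$ be the number of its Jordan blocks of size less than $p$, so that
$$\nu(E)=\dim_\cK\big(\ker\xi_E/\im\xi_E^{\,p-1}\big).$$
Clearly $\nu$ is additive on direct sums, and $\nu(E)\ge1$ if $p\nmid\dim E$.

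\begin{lem}\label{jordan}
The following hold.
\begin{enumerate}[{\rm (a)}]
\item If $Q$ permutes a basis of $E$, then $\nu(E)$ is the number of fixed basis vectors.
\item If $U$ is a $kQ$-module and $Q$ acts on $\End_k(U)$ by conjugation, then $\nu(U)^2\le\nu(\End_k(U))$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We may assume that the basis is a single orbit. The case of one point is clear. Otherwise some $g\in Q$ moves every point, and $(g-1)^{p-1}$ has rank $(\dim E)/p$. This matrix is a specialization of $\xi_E^{\,p-1}$, whose rank is therefore at least $(\dim E)/p$. Hence all blocks have size $p$.

(b) Write $E=\End_k(U)$. Define a $k$-linear bijection $\phi$ of $\cR\otimes E$ by
$$\phi(x_{g_1}\cdots x_{g_r}\otimes f)=x_{g_1}\cdots x_{g_r}\otimes fg_1\cdots g_r.$$
If $x=x_{g_1}\cdots x_{g_r}$ and $h=g_1\cdots g_r$, then
\begin{align*}
\phi\big(\xi_E(x\otimes f)\big)&=\sum_gx_gx\otimes(gfg^{-1}-f)gh\\
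&=\sum_gx_gx\otimes(gfh-fhg)=\big[\xi_U,\phi(x\otimes f)\big].
\end{align*}
Since $g^p=1$, the map $\phi$ commutes with multiplication by each $x_g^p$. So it extends to a linear automorphism of $\cK\otimes E$ over the subfield $\cK_0=k(x_g^p\mid g\in Q)$, which has finite index in $\cK$. Thus corresponding powers of $\xi_E$ and $\ad\xi_U$ have equal ranks over $\cK_0$, and hence over $\cK$. The two operators therefore have the same Jordan type.

Now let $\cK\otimes U=\bigoplus_iU_i$ be a decomposition into Jordan blocks for $\xi_U$. Then $\cK\otimes E$ is the direct sum of the $\ad\xi_U$-stable subspaces $\Hom_\cK(U_i,U_j)$. If $U_i$ and $U_j$ have dimension less than $p$, then this subspace has dimension prime to $p$, so it contains a block of size less than $p$.
\end{proof}

For a $kQ$-module $U$, let $\cB(U)$ be the group of triples $t=(T,\sigma,\beta)$ such that $\sigma\in\Aut(k)$, $\beta\in\Aut(Q)$, and $T$ is a $\sigma$-semilinear bijection of $U$ with $TgT^{-1}=\beta(g)$ on $U$ for all $g\in Q$. This group acts on $k^\times$ through $\sigma$. Recall that a map $\delta$ is a \emph{crossed homomorphism} if $\delta(st)=\delta(s)\cdot s(\delta(t))$.

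\begin{lem}\label{line}
If $\nu(U)=1$, then there is a crossed homomorphism $\delta_0\colon\cB(U)\to k^\times$ such that $\delta_0(\lambda\,{\rm id},1,1)=\lambda$ for all $\lambda\in k^\times$.
\end{lem}

\begin{proof}
The space $\ell=\ker\xi_U/\im\xi_U^{\,p-1}$ is a line over $\cK$. The image $I$ of $\ker\xi_U\cap(\cR\otimes U)$ in $\ell$ is a non-zero finitely generated $\cR$-module. Since $\cR$ is a unique factorization domain, there is a smallest cyclic submodule $\cR v$ of $\ell$ containing $I$: identify $\ell$ with $\cK$ and take a greatest common divisor of generators of $I$.

Let $t=(T,\sigma,\beta)$ act on $\cK$ by $\sigma$ on the coefficients and by $x_g\mapsto x_{\beta(g)}$, and let it act on $U$ by $T$. The resulting action on $\cK\otimes U$ commutes with $\xi_U$ and preserves $\cR\otimes U$. So $t$ acts on $\ell$ and stabilizes $I$, and hence it stabilizes $\cR v$. Thus $tv=\delta_0(t)v$ with $\delta_0(t)\in\cR^\times=k^\times$. This defines the required map.
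\end{proof}

Suppose now that $Q$ acts on a $p'$-group $N$, and let $M=\cent NQ$. Write $\Irr_Q(N)$ for the set of $Q$-invariant irreducible characters of $N$. By Glauberman's theorem \cite[Theorem~13.1]{Is}, for each $\theta\in\Irr_Q(N)$ exactly one constituent $\theta'$ of $\theta_M$ has multiplicity prime to $p$, and $\theta\mapsto\theta'$ is a bijection $\Irr_Q(N)\to\Irr(M)$.

\begin{thm}\label{glink}
Let $N$ be a $p'$-group and let $Q$ be an elementary abelian $p$-subgroup of $\Aut(N)$. Put $M=\cent NQ$ and $\Gamma=\norm{\Aut(N)}Q$. Then there is a $\Gamma$-link between $\Irr_Q(N)$ and $\Irr(M)$.
\end{thm}

\begin{proof}
The description of $\theta'$ shows that $\theta\mapsto\theta'$ is $\Gamma\times\cH$-equivariant. We construct the characters $\omega_\theta$ of Lemma~\ref{glue}.

Embed $\Qbar$ in $\overline{\Q}_p$. Let $F$ be generated over $\Q_p$ by the $|N|$th roots of unity, and let $\cO$ be its valuation ring. As $F$ is unramified, its residue field is $k=\cO/p\cO$. Every element of $\cH$ extends uniquely to an automorphism of the compositum $\Q_p\Qab$ over $\Q_p$, so $\cH$ acts on $F$, $\cO$ and $k$. Since $p\nmid|N|$, each irreducible character $\chi$ of $N$ or $M$ is afforded by an $\cO$-lattice $V_\chi$, unique up to isomorphism. The reductions $\bar V_\chi$ modulo $p$ are absolutely simple, and they represent the simple modules of the semisimple algebras $kN$ and $kM$ (see \cite[\S15.5]{Se}).

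For $\theta\in\Irr_Q(N)$, put
$$W_\theta=\Hom_\cO(V_{\theta'},V_\theta)\qquad\text{and}\qquad U_\theta=\Hom_{\cO M}(V_{\theta'},V_\theta).$$
The rank of $U_\theta$ is $[\theta_M,\theta']$, which is prime to $p$. Its reduction is $\bar U_\theta=\Hom_{kM}(\bar V_{\theta'},\bar V_\theta)$.

\medskip

{\em Step 1. The space $\bar U_\theta$ is a $kQ$-module with $\nu(\bar U_\theta)=1$.}

Consider the pairs $(g,T)\in Q\times\GL(\bar V_\theta)$ such that $TxT^{-1}=g(x)$ on $\bar V_\theta$ for all $x\in N$. They form a central extension of $Q$ by the $p'$-group $k^\times$, which is therefore a direct product. So each $g$ has a unique partner $T_g$ with $T_g^p=1$, and $g\mapsto T_g$ is a homomorphism. As $T_g$ commutes with $M$, the group $Q$ acts on $\bar U_\theta$ by composition.

Let $C$ be the centralizer of $M$ in $kN$. It has a basis consisting of the sums of the $M$-conjugacy classes in $N$, and $Q$ permutes this basis. A $Q$-stable class has size prime to $p$, so it contains a $Q$-fixed element and is a conjugacy class of $M$. By Lemma~\ref{jordan}(a),
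$$\nu(C)=|\Irr(M)|=|\Irr_Q(N)|.$$
On the other hand,
$$C\cong\bigoplus_{\chi\in\Irr(N),\ \varphi\in\Irr(M)}\End_k\big(\Hom_{kM}(\bar V_\varphi,\bar V_\chi)\big),$$
and $Q$ permutes the summands. For each $\theta\in\Irr_Q(N)$, the summand indexed by $(\theta,\theta')$ is $Q$-stable and is the $kQ$-module $\End_k(\bar U_\theta)$. Its dimension is prime to $p$, so it contributes at least $1$ to $\nu(C)$. There are $\nu(C)$ such summands, so each contributes exactly $1$. Lemma~\ref{jordan}(b) now gives $\nu(\bar U_\theta)=1$.

\medskip

{\em Step 2. The group $A=(\Gamma\times\cH)_\theta$ acts semilinearly on $W_\theta$, in such a way that $c_mw=mwm^{-1}$ and $a(nwm)=\gamma(n)(aw)\gamma(m)$ for $a=(\gamma,\sigma)\in A$, $n\in N$ and $m\in M$.}

Let $\hat A$ be the group of triples $t=(a,T,T')$, where $a=(\gamma,\sigma)\in A$, and $T$ and $T'$ are $\sigma$-semilinear bijections of $V_\theta$ and $V_{\theta'}$ satisfying
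$$TnT^{-1}=\gamma(n)\quad(n\in N),\qquad T'mT'^{-1}=\gamma(m)\quad(m\in M).$$
Since $A$ fixes $\theta$ and $\theta'$, the map $\hat A\to A$ is onto, and its kernel is $\cO^\times\times\cO^\times$. The element $t$ acts on $W_\theta$ by $w\mapsto TwT'^{-1}$, preserving $U_\theta$. By the uniqueness of the maps $T_g$, the reduction of $T$ conjugates $T_g$ to $T_{\gamma g\gamma^{-1}}$. We obtain a homomorphism $\hat A\to\cB(\bar U_\theta)$, and Lemma~\ref{line} gives a crossed homomorphism $\delta_0\colon\hat A\to k^\times$.

Let $d$ be the rank of $U_\theta$. The action on a fixed generator of $\bigwedge^dU_\theta$ gives a second crossed homomorphism $\det\colon\hat A\to\cO^\times$. We have an $\cH$-stable decomposition $\cO^\times=k^\times\times(1+p\cO)$, and the $d$th power map is bijective on $1+p\cO$ because $p\nmid d$. Let $\delta(t)\in\cO^\times$ have first component $\delta_0(t)$, and let its second component be the $d$th root of the second component of $\det(t)$. Then $\delta$ is a crossed homomorphism. If $t$ lies over $(\gamma,1)$, where $\gamma$ centralizes $Q$, and $t$ acts on $U_\theta$ as a scalar $\lambda$, then $\delta(t)=\lambda$.

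In particular $\delta(1,\lambda,\lambda')=\lambda/\lambda'$. So the subgroup $\{t\mid\delta(t)=1\}$ maps onto $A$, with kernel $\{(1,\lambda,\lambda)\}$. This kernel acts trivially on $W_\theta$, and we obtain an action of $A$. For $m\in M$, the triple $((c_m,1),m,m)$ acts trivially on $U_\theta$, so it belongs to the subgroup. Hence $c_mw=mwm^{-1}$. The other formula is immediate from the definition of $\hat A$.

\medskip

{\em Final step.} By Step 2, $F\otimes W_\theta$ is a $D_\theta$-module satisfying (ii), and its character $\omega_\theta$ extends $\theta\times\overline{\theta'}$. Each $(\gamma,\sigma)\in A$ acts on it as a $\sigma$-semilinear bijection that conjugates the action of $y\in D_\theta$ to that of $\gamma y\gamma^{-1}$. Taking traces, $\omega_\theta(\gamma y\gamma^{-1})=\sigma(\omega_\theta(y))$. Thus $A$ fixes $\omega_\theta$, and Lemma~\ref{glue} applies.
\end{proof}

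\section{The inductive Galois--McKay condition}\label{condition}

Suppose that $X\nor\tilde X$ and that $\theta\in\Irr(X)$ is $\tilde X$-invariant. A projective representation $\cP$ of $\tilde X$ is {\bf associated} with $\theta$ if $\cP_X$ is a representation affording $\theta$, and $\cP(xg)=\cP(x)\cP(g)$ and $\cP(gx)=\cP(g)\cP(x)$ for $x\in X$ and $g\in\tilde X$. The next definition is \cite[Definition~3.1]{NSV}, with the relation $\ge_c$ of \cite[Definition~1.5]{NSV} written out in our notation.

\begin{defi}\label{inductive}
Let $S$ be a non-abelian simple group of order divisible by $p$, with universal covering group $X$. Let $R\in\Syl_p(X)$ and $\Gamma_0=\Aut(X)_R$. The {\bf inductive Galois--McKay condition} for $S$ and $p$ asks for a $\Gamma_0$-stable subgroup $M$ with $\norm XR\le M<X$, and a $\Gamma_0\times\cH$-equivariant bijection $\theta\mapsto\theta'$ from $\Irrp(X)$ to $\Irrp(M)$, with the following property.

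For each $\theta$, put $\tilde X=X\rtimes(\Gamma_0)_\theta$ and $\tilde M=M\rtimes(\Gamma_0)_\theta$. Then $\cent{\tilde X}X\le\tilde M$, and there are projective representations $\cP$ of $\tilde X$ and $\cP'$ of $\tilde M$ over $\Qab$, associated with $\theta$ and $\theta'$, such that:
\begin{enumerate}[(a)]
\item their factor sets take values in roots of unity and agree on $\tilde M\times\tilde M$;
\item for $z\in\cent{\tilde X}X$, the matrices $\cP(z)$ and $\cP'(z)$ are given by the same scalar;
\item if $h\in M\rtimes\Gamma_0$, $\sigma\in\cH$ and $(c_h,\sigma)$ fixes $\theta$, then there is a function $\mu\colon\tilde X\to\mathbb C^\times$, constant on cosets of $X$, such that the projective representations $g\mapsto\sigma(\cP(h^{-1}gh))$ and $g\mapsto\sigma(\cP'(h^{-1}gh))$ are similar to $\mu\cP$ and $\mu_{\tilde M}\cP'$ respectively.
\end{enumerate}
\end{defi}

\begin{lem}\label{simplelink}
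In the situation of Definition~\ref{inductive}, there is an $\Aut(X)_M$-link between $\Irrp(X)$ and $\Irrp(M)$.
\end{lem}

\begin{proof}
Write $\Gamma=\Aut(X)_M$. By the Frattini argument, $h\mapsto c_h$ maps $M\rtimes\Gamma_0$ onto $\Gamma$. Hence $\theta\mapsto\theta'$ is $\Gamma\times\cH$-equivariant, and $\tilde M$ maps onto $\Gamma_\theta$ with kernel $\cent{\tilde X}X$.

Let $(x,m)\in X\times M$ and $y\in\tilde M$ act on the matrices $w$ of size $\theta(1)\times\theta'(1)$ by
$$(x,m)w=\cP(x)\,w\,\cP'(m)^{-1},\qquad yw=\cP(y)\,w\,\cP'(y)^{-1}.$$
By (a), the second formula is a linear representation of $\tilde M$, and by (b) it factors through $\Gamma_\theta$. We get a module for $(X\times M)\rtimes\Gamma_\theta$ that satisfies (ii). Its character extends $\theta\times\overline{\theta'}$ and is given by
$$\omega_\theta\big((x,m)c_y\big)=\tr\big(\cP(xy)\big)\,\tr\big(\cP'(my)^{-1}\big).$$
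By (c), an element of $(\Gamma\times\cH)_\theta$ multiplies the first factor by $\mu(y)$ and the second by $\mu(y)^{-1}$. So it fixes $\omega_\theta$, and Lemma~\ref{glue} applies.
\end{proof}

We need the following standard facts (see \cite[Lemma~10.24 and Appendix~B]{Nav18}). First, $\Aut(X^n)=\Aut(X)\wr\Sn$. Second, a perfect group $N$ with $N/\zent N\cong S^n$ is isomorphic to $X^n/Z$ for some $Z\le\zent{X^n}$, and the natural map $\Aut(X^n)_Z\to\Aut(N)$ is an isomorphism.

\begin{thm}\label{perfectlink}
Let $N$ be a perfect group with $N/\zent N\cong S^n$, where $S$ satisfies the inductive Galois--McKay condition for $p$, and let $R_1\in\Syl_p(N)$. Then there are an $\Aut(N)_{R_1}$-stable subgroup $M_1$ with $\norm N{R_1}\le M_1<N$, and an $\Aut(N)_{M_1}$-link between $\Irrp(N)$ and $\Irrp(M_1)$.
\end{thm}

\begin{proof}
Keep the notation of Definition~\ref{inductive}. We may assume that $N=X^n/Z$ and $R_1=R^nZ/Z$. Note that $Z\le M^n$, and put $M_1=M^n/Z$. Since $R^n$ is the only Sylow $p$-subgroup of $R^nZ$, we have $\norm N{R_1}\le M_1$. For the same reason $\Aut(N)_{R_1}$ lifts into $\Gamma_0\wr\Sn$, and so it stabilizes $M_1$.

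Let $W$ be the link of Lemma~\ref{simplelink}, with $\Gamma=\Aut(X)_M$. Then $W^{\otimes n}$ is a module for
$$\big((X\times M)\rtimes\Gamma\big)\wr\Sn=(X^n\times M^n)\rtimes(\Gamma\wr\Sn),$$
where $\Sn$ permutes the tensor factors. It inherits (i) and (ii) from $W$. It also inherits (iii), because its character values are products of character values of $W$. So it is a $\Gamma\wr\Sn$-link between $\Irrp(X^n)$ and $\Irrp(M^n)$.

For $z\in Z$, the element $(z,z)$ acts trivially on $W^{\otimes n}$ by (ii). Hence a character in $\Irrp(X^n)$ has $Z$ in its kernel if and only if its partner does. The fixed points of $Z\times Z$ on $W^{\otimes n}$ therefore form a link between $\Irrp(N)$ and $\Irrp(M_1)$ for the group $(\Gamma\wr\Sn)_Z=\Aut(N)_{M_1}$.
\end{proof}

\section{The reduction}\label{reduction}

The next lemma is the usual passage from a character triple to a central one. We make the construction without choosing a factor set, so that automorphisms carry over.

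\begin{lem}\label{clifford}
Let $L\nor G$, and let $\theta\in\Irr(L)$ be $G$-invariant. Then there are a finite group $G^*$, a central subgroup $Z^*$ with $G^*/Z^*=G/L$, and $\lambda\in\Irr(Z^*)$, such that the following hold. Here $J^*/Z^*=J/L$ for $L\le J\le G$.
\begin{enumerate}[{\rm (a)}]
\item For each $J$ there is a bijection $\chi\mapsto\chi^*$ from $\Irr(J|\theta)$ to $\Irr(J^*|\lambda)$, with $\chi(1)=\theta(1)\chi^*(1)$.
\item If $(\alpha,\sigma)\in\Aut(G)_L\times\cH$ fixes $\theta$, then there is $\alpha^*\in\Aut(G^*)_{Z^*}$ that agrees with $\alpha$ on $G/L$, such that $(\alpha^*,\sigma)$ fixes $\lambda$ and
$$\big((\alpha,\sigma)\chi\big)^*=(\alpha^*,\sigma)\chi^*$$
whenever $\alpha(J)=J$ and $\chi\in\Irr(J|\theta)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $V$ afford $\theta$. Let $\hat G$ be the group of pairs $(g,T)\in G\times\GL(V)$ such that $TxT^{-1}=gxg^{-1}$ on $V$ for all $x\in L$. It contains $L$, embedded diagonally, as a normal subgroup, and $\hat G/L$ is a central extension of $G/L$ by $\Qbar^\times$. Put $r=|G:L|$. The map $e\mapsto e^r$ on $\hat G/L$ is the transfer into $\Qbar^\times$, so it is a homomorphism. Let $G^*$ be its kernel. Then $Z^*=G^*\cap\Qbar^\times$ is the group of $r$th roots of unity, and $\hat G/L=G^*\Qbar^\times$ because $\Qbar^\times$ is divisible. Put $\lambda(z)=z^{-1}$.

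If $E$ is a $J$-module whose restriction to $L$ is a multiple of $V$, then $E^*=\Hom_L(V,E)$ is a $J^*$-module lying over $\lambda$, with action $(g,T)f=gfT^{-1}$. The inverse construction is $E^*\mapsto V\otimes E^*$, where $g$ acts as $T\otimes e$ for any $e=(g,T)L\in J^*$. This proves (a), and it shows that
\begin{equation}\label{trace}
\chi(g)=\tr(T)\,\chi^*(e)\qquad\text{for }e=(g,T)L\in J^*.
\end{equation}

For (b), extend $\sigma$ to $\Qbar$. Since $(\alpha,\sigma)$ fixes $\theta$, there is a $\sigma$-semilinear bijection $\Sigma$ of $V$ with $\Sigma x\Sigma^{-1}=\alpha(x)$ for $x\in L$. The automorphism $(g,T)\mapsto(\alpha(g),\Sigma T\Sigma^{-1})$ of $\hat G$ stabilizes $L$. So it induces an automorphism $\alpha^*$ of $G^*$, which acts as $\alpha$ on $G/L$ and as $\sigma$ on $Z^*$. As $\tr(\Sigma T\Sigma^{-1})=\sigma(\tr T)$, applying $\sigma$ to \eqref{trace} completes the proof.
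\end{proof}

We now prove a form of Theorem A that is suited to induction.

\begin{thm}\label{main}
Let $G$ be a finite group and $P\in\Syl_p(G)$. Assume that every non-abelian simple group of order divisible by $p$ involved in $G$ satisfies the inductive Galois--McKay condition for $p$. Then there is an $\Aut(G)_P\times\cH$-equivariant bijection
$$\Irrp(G)\to\Irrp(\norm GP)$$
under which corresponding characters lie over the same character of $\zent G$.
\end{thm}

\begin{proof}
We use induction on $|G:\zent G|$. The hypothesis on simple groups passes to subgroups, quotients and central extensions. Write $A=\Aut(G)_P\times\cH$. Call a subgroup $H\ge\norm GP$ \emph{good} if it is $\Aut(G)_P$-stable and there is an $A$-equivariant bijection $\Irrp(G)\to\Irrp(H)$ that preserves the underlying character of $\zent G$.

If $H<G$ is good, then $|H:\zent H|<|G:\zent G|$, and the theorem for $H$ gives the theorem for $G$. So we may assume that $\norm GP<G$, and it is enough to find a proper good subgroup. Let $L$ be minimal among the characteristic subgroups of $G$ that properly contain $\zent G$. Then $L/\zent G$ is characteristically simple.

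\medskip

{\em Step 1. The subgroup $H=L\norm GP$ is good.}

Let $\Delta$ be the set of $P$-invariant characters in $\Irrp(L)$. Let $\chi$ belong to $\Irrp(G)$ or $\Irrp(H)$. The constituents of $\chi_L$ have $p'$-degree, and their number is prime to $p$, so one of them lies in $\Delta$. By Sylow's theorem, those in $\Delta$ form a single $\norm GP$-orbit. The stabilizer in $A$ of the orbit of $\theta\in\Delta$ is generated by $A_\theta$ and the inner automorphisms coming from $\norm GP$, and the latter act trivially on $\Irr(G)$ and $\Irr(H)$. It therefore suffices to find, for each $\theta\in\Delta$, an $A_\theta$-equivariant bijection
$$\Irrp(G|\theta)\to\Irrp(H|\theta).$$
Indeed, we then choose one $\theta$ in each $A$-orbit and extend by equivariance. Characters of $\zent G$ are preserved because $\zent G\le L$.

The group $A_\theta$ stabilizes $G_\theta$ and $H_\theta=L\norm{G_\theta}P$, and both contain $P$. By the Clifford correspondence, we need an $A_\theta$-equivariant bijection $\Irrp(G_\theta|\theta)\to\Irrp(H_\theta|\theta)$.

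Apply Lemma~\ref{clifford} to $G_\theta$, $L$ and $\theta$. The nilpotent group $(PL)^*$ has a unique Sylow $p$-subgroup $P^*$. This is a Sylow $p$-subgroup of $G_\theta^*$, and its normalizer is $H_\theta^*$ by the Frattini argument. For $(\alpha,\sigma)\in A_\theta$, the automorphism $\alpha^*$ stabilizes $P^*$. Since $|G_\theta^*:Z^*|\le|G:L|<|G:\zent G|$, induction gives a bijection
$$\Irrp(G_\theta^*|\lambda)\to\Irrp(H_\theta^*|\lambda)$$
that commutes with every $(\alpha^*,\sigma)$. As $p\nmid\theta(1)$, Lemma~\ref{clifford} turns it into the bijection we need.

\medskip

By Step 1 we may assume that $G=L\norm GP$. Then $L/\zent G$ is not a $p$-group, since otherwise $L\le P\zent G\le\norm GP$.

\medskip

{\em Step 2. There are a characteristic subgroup $N$ of $G$ with $L=N\zent G$, a subgroup $M$ with $N\cap\norm GP\le M<N$, and a $\Gamma$-link between a set $\Theta\subseteq\Irrp(N)$ and $\Irrp(M)$, such that $\Gamma$ contains the restriction of $\Aut(G)_P$ to $N$, and $\Theta$ contains every $P$-invariant member of $\Irrp(N)$.}

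Suppose first that $L/\zent G$ is a $p'$-group. Then $L$ has a central Sylow $p$-subgroup, so it has a normal $p$-complement $N$, and $L=N\zent G$. The image $\bar P$ of $P$ in $\Aut(N)$ is non-trivial, since otherwise $L\le\norm GP$. Let $Q=\Omega_1(\zent{\bar P})$ and $M=\cent NQ$. Then
$$N\cap\norm GP=\cent NP\le M<N,$$
and the restriction of $\Aut(G)_P$ to $N$ normalizes $Q$. Theorem~\ref{glink} provides the link, with $\Theta=\Irr_Q(N)$.

Otherwise $L/\zent G\cong S^n$, where $S$ is non-abelian simple of order divisible by $p$. Then $N=[L,L]$ is perfect, $L=N\zent G$ and $N/\zent N\cong S^n$. Both $\Aut(G)_P$ and $\norm GP$ stabilize $P\cap N\in\Syl_p(N)$. Theorem~\ref{perfectlink}, with $R_1=P\cap N$, provides $M$ and the link, with $\Theta=\Irrp(N)$.

\medskip

{\em Final step.} The group $\Aut(G)_P$ stabilizes $M$, so $H=M\norm GP$ is an $\Aut(G)_P$-stable subgroup containing $\zent G$. We have $G=NH$ and $N\cap H=M$, and in particular $H<G$. Moreover, $H$ induces on $N$ automorphisms in $\Gamma$. Theorem~\ref{transfer} gives an $A$-equivariant bijection
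$$\Irr(H|\Irrp(M))\to\Irr(G|\Theta)$$
that preserves the underlying character of $\zent G$. By part (a) of that theorem, it also preserves the $p$-parts of the degrees. Its domain contains $\Irrp(H)$. Its range contains $\Irrp(G)$ because, as in Step 1, every member of $\Irrp(G)$ lies over a $P$-invariant member of $\Irrp(N)$. Hence $H$ is a proper good subgroup, as required.
\end{proof}

Restricting the equivariance in Theorem~\ref{main} to $\cH$ gives Theorem A.

\end{document}
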